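\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\SL}{SL}

\title[Quantitative Oppenheim by completing the square]{An elementary proof of the quantitative Oppenheim theorem for generic ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the quantitative Oppenheim theorem of Ghosh and Kelmer. Completing the square reduces the theorem to Chebyshev's inequality for pairwise independent events on a two-dimensional torus.
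\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a nondegenerate indefinite ternary quadratic form. Settling Oppenheim's conjecture, Margulis \cite{Mar89} showed that $Q(\Z^3)$ is dense in $\R$ unless $Q$ is proportional to a rational form. The quantitative problem asks for which ranges $N(k)$ and accuracies $\delta(k)$ the values of $Q$ at integer vectors of length $O(k)$ are $\delta(k)$-dense in $[-N(k),N(k)]$. Under Diophantine conditions on $Q$, logarithmic rates were found by Lindenstrauss and Margulis \cite{LM14}, and polynomial rates by Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY25}. Bourgain \cite{Bou16} studied the problem for generic diagonal forms. Prompted by his work, Ghosh and Kelmer \cite{GK18} obtained the following result for the full space of forms. The purpose of this note is to give it an elementary proof.

\begin{thm}[Ghosh--Kelmer]\label{t:main}
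Let $N(k)$ and $\delta(k)$ be positive sequences such that, for some $\eta<1$,
\begin{equation}\label{e:hyp}
\frac{N(k)}{k^\eta\delta(k)^2}\to0
\quad\text{and}\quad
\frac{N(k)^{3/2}}{k^\eta\delta(k)}\to0
\qquad(k\to\infty).
\end{equation}
Then almost every indefinite ternary form $Q$ admits constants $c,T_0>0$ for which
$$\max_{|\xi|\le N(k)}\ \min_{n\in\Z^3,\ \|n\|\le ck}|Q(n)-\xi|\le\delta(k)\qquad\text{whenever } k\ge T_0.$$
\end{thm}

We deduce this from a statement in which $N$ and $\delta$ do not appear and only two parameters of the form are random. Put $\rho(k)=(\log k)^2/\sqrt{k}$. Call a form $Q$ \emph{good} if there is $c>0$ such that, for all sufficiently large integers $k$ and all $|\xi|\le k^2$, some $n\in\Z^3$ satisfies
\begin{equation}\label{e:good}
0<\|n\|\le ck,\qquad |Q(n)-\xi|\le c\big(\rho(k)\sqrt{|\xi|}+\rho(k)^2\big).
\end{equation}

\begin{thm}\label{t:family}
Fix a real number $a\ne0$ and a real binary quadratic form $q$ that takes a positive value. Then the form
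$$a\big((z+\alpha x+\beta y)^2-q(x,y)\big)$$
is good for Lebesgue almost every $(\alpha,\beta)\in\R^2$.
\end{thm}

\begin{rem}
We will see that every good form satisfies the conclusion of Theorem \ref{t:main}. Hence one set of full measure serves all admissible $N$ and $\delta$, monotone or not. The second condition in \eqref{e:hyp} is used only to ensure $N(k)\le k^2$, so it can be omitted when $\delta$ is bounded. This was anticipated by Ghosh and Kelmer, and for $N$ and $\delta^{-1}$ positive powers of $k$ it is contained in \cite{KY20}.
\end{rem}

The proof in \cite{GK18} combines an effective mean ergodic theorem with the moment formulas of Siegel and Rogers on the space of lattices; see \cite{GGN20} for more on the ergodic method. The simplest earlier approach that we know of avoids the ergodic theorem but still rests on Rogers' second moment formula \cite{Rog55}, together with a volume estimate. It was used by Athreya and Margulis \cite{AM18} for $\xi=0$ and by Kelmer and Yu \cite{KY20} uniformly in $\xi$, and was generalized by Kleinbock and Skenderi \cite{KS21}. That approach also counts solutions, which we do not attempt.

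Our proof uses no integration formula on the space of lattices, no reduction theory and no volume estimate. For fixed $(x,y)$, the form in Theorem \ref{t:family} takes a value in a given interval as soon as $\alpha x+\beta y$ lies in a certain arc modulo one, and for two non-proportional vectors $(x,y)$ these events are exactly independent. This independence is a classical tool in the Khintchine--Groshev theory; see \cite[Chapter 1]{Spr79} and \cite{BV10}. Averaging over shears is also an old device in the geometry of numbers, and it is one of the steps in Rogers' derivation of his formula. The observation here is that this step alone suffices. Solving for the last variable by a square root, and applying the Borel--Cantelli lemma to finitely many targets at geometrically growing scales, are both taken from \cite{GK18}.

\section{Setup}

We write $A\ll B$ if $A\le CB$ for some constant $C$, and $A\asymp B$ if $A\ll B\ll A$. Subscripts show what the constant may depend on. The Lebesgue probability measure on $\T^2=\R^2/\Z^2$ is denoted by $\mu$.

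\subsection{Space of forms}
Let $G=\SL_3(\R)$ act on row vectors, let $Q_0(x,y,z)=x^2+y^2-z^2$, and write $Q_0^g(v)=Q_0(vg)$ for $g\in G$. Up to scalars these are all the nondegenerate indefinite ternary forms. As in \cite{GK18}, \emph{almost every form} means $Q_0^g$ for Haar almost every $g\in G$, or equivalently for almost every point of $\SL_3(\Z)\backslash G$.

For a binary form $q$ and $\theta=(\alpha,\beta)\in\R^2$, put
$$Q_{q,\theta}(w,z)=(z+\theta\cdot w)^2-q(w),\qquad w\in\R^2,\ z\in\R.$$
It is enough to study these families one at a time.

\begin{lem}\label{l:fubini}
Let $E$ be a Borel set of ternary forms. Suppose that $\{\theta\in\R^2: aQ_{q,\theta}\in E\}$ is null whenever $a\neq0$ and $q$ takes a positive value. Then $Q_0^g\notin E$ for almost every $g\in G$.
\end{lem}

\begin{proof}
Let $f$ be the indicator function of $\{g:Q_0^g\in E\}$, and define $u_\theta\in G$ by $(w,z)u_\theta=(w,z+\theta\cdot w)$. For almost every $g$ the last row of $g$ lies off the cone $Q_0=0$, so the coefficient $a$ of $z^2$ in $Q_0^g$ is nonzero. For such $g$, completing the square gives $Q_0^g=aQ_{q,\theta_0}$ for some $q$ and $\theta_0$, and $q$ takes a positive value because $Q_0^g$ is indefinite. Since $Q_0^{u_\theta g}=aQ_{q,\theta_0+\theta}$, we have $f(u_\theta g)=0$ for almost every $\theta$. By invariance of Haar measure and Fubini's theorem,
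\[
\int_G f(g)\,dg=\int_G\int_{[0,1]^2}f(u_\theta g)\,d\theta\,dg=0.\qedhere
\]
\end{proof}

\subsection{Pairwise independence}
The following standard estimate takes the place of both the mean ergodic theorem and Rogers' formula.

\begin{lem}\label{l:indep}
Let $W$ be a set of $m\geq 1$ nonzero vectors in $\Z^2$, no two of them proportional. For each $w\in W$ let $J_w\subset\R$ be a closed interval of length at least $\ell>0$. Then
$$\mu\{\theta\in\T^2:\ \theta\cdot w\notin J_w+\Z\ \text{ for all }w\in W\}\le\frac1{m\ell}.$$
\end{lem}

\begin{proof}
If $\ell\ge1$ the set is empty. Otherwise shrink each $J_w$ to length exactly $\ell$, and let $f_w$ be the indicator function of $\{\theta:\theta\cdot w\in J_w+\Z\}$. For distinct $w,w'\in W$, the maps $\theta\mapsto\theta\cdot w$ and $\theta\mapsto(\theta\cdot w,\theta\cdot w')$ are surjective homomorphisms from $\T^2$ to $\R/\Z$ and to $\T^2$. Each therefore carries $\mu$ to a translation invariant probability measure, which must be Lebesgue measure. Hence $\int f_w\,d\mu=\ell$ and $\int f_wf_{w'}\,d\mu=\ell^2$, so
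$$\int_{\T^2}\Big(\sum_{w\in W}f_w-m\ell\Big)^2d\mu=m\ell(1-\ell)\le m\ell.$$
On the set in question the integrand equals $(m\ell)^2$, and the bound follows.
\end{proof}

\subsection{Choice of vectors}
We will apply Lemma \ref{l:indep} to vectors on which $q$ is large.

\begin{lem}\label{l:vectors}
Suppose that $q$ takes a positive value. For every integer $K\ge1$ there is a set $W_K$ of at least $K^2/5$ vectors in $\Z^2$, no two of them proportional, such that
$$\|w\|\ll_q K\quad\text{and}\quad K^2\le q(w)\ll_q K^2\qquad\text{for all }w\in W_K.$$
\end{lem}

\begin{proof}
Choose two linearly independent rational points in a disc on which $q>0$. Multiplying them by a large common denominator gives $u,v\in\Z^2$ such that $q\ge4$ on the segment joining them. Thus $q(ru+sv)\ge4(r+s)^2$ for $r,s>0$. Take
$$W_K=\{ru+sv:\ r,s\in\{1,\dots,K\},\ \gcd(r,s)=1,\ r+s\ge K/2\}.$$
These vectors satisfy the stated bounds, and no two are proportional. Of the $K^2$ pairs $(r,s)$, at most $\sum_{d\ge2}(K/d)^2<\frac23K^2$ have a common factor, and at most $\frac18K^2$ have $r+s<K/2$. More than $K^2/5$ pairs remain.
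\end{proof}

\section{Proofs}

Fix a binary form $q$ that takes a positive value. We first estimate the probability of missing a single interval $I$. Put
$$\cC_{K,I}=\{\theta\in\T^2:\ Q_{q,\theta}(w,z)\notin I\ \text{ for all }w\in W_K,\ z\in\Z\}.$$
This set is well defined, since changing $\theta$ by an integer vector only shifts $z$ by an integer.

\begin{prop}\label{p:miss}
For every integer $K\ge1$ and every interval $I=[s,t]\subseteq[-K^2,K^2]$ of length $|I|>0$,
$$\mu(\cC_{K,I})\ll_q\frac1{K|I|}.$$
\end{prop}

\begin{proof}
For $w\in W_K$ we have $q(w)+s\ge0$, so we may set
$$J_w=\Big[\sqrt{q(w)+s},\ \sqrt{q(w)+t}\,\Big].$$
If $z+\theta\cdot w\in J_w$ for some $z\in\Z$, then $Q_{q,\theta}(w,z)\in I$. Moreover,
$$|J_w|=\frac{t-s}{\sqrt{q(w)+t}+\sqrt{q(w)+s}}\gg_q\frac{|I|}K.$$
Now apply Lemma \ref{l:indep} with $m\ge K^2/5$ and $\ell\gg_q|I|/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:family}]
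For $j\ge1$ put $K=4^j$ and $R=\lceil2^j/j^2\rceil$, and cover $[-K^2,K^2]$ by the intervals
\begin{equation}\label{e:intervals}
\pm\Big[\frac{(i-1)^2}{R^2},\ \frac{i^2}{R^2}\Big],\qquad 1\le i\le KR,
\end{equation}
which have length $(2i-1)/R^2$. Let $\cC_j$ be the union of the sets $\cC_{K,I}$ over these intervals. Since $R^2/K\ll j^{-4}$ and $KR\le8^j$, Proposition \ref{p:miss} gives
$$\mu(\cC_j)\ll_q\frac{R^2}{K}\sum_{i=1}^{KR}\frac1{2i-1}\ll\frac1{j^3}.$$
By the Borel--Cantelli lemma, almost every $\theta\in\R^2$ lies, modulo $\Z^2$, in only finitely many $\cC_j$. Fix such a $\theta$. We show that $aQ_{q,\theta}$ is good, allowing implied constants to depend on $a$, $q$ and $\theta$.

Given a large $k$, take the least $j$ with $K=4^j\ge k/\sqrt{|a|}$. Then $\theta\notin\cC_j$, $K\asymp k$, and $1/R\le j^2/2^j\ll\rho(k)$. If $|\xi|\le k^2$, then $\xi/a$ lies in one of the intervals $I$ in \eqref{e:intervals}, whose index satisfies $(i-1)/R\le\sqrt{|\xi/a|}$. As $\theta\notin\cC_{K,I}$, there is $n=(w,z)\in W_K\times\Z$ with $Q_{q,\theta}(n)\in I$. Therefore
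$$|aQ_{q,\theta}(n)-\xi|\le|a|\,\frac{2(i-1)+1}{R^2}\ll\frac{\sqrt{|\xi|}}R+\frac1{R^2}\ll\rho(k)\sqrt{|\xi|}+\rho(k)^2.$$
Finally, $0<\|w\|\ll K$ and $(z+\theta\cdot w)^2\le q(w)+K^2\ll K^2$, so $0<\|n\|\ll k$. This proves \eqref{e:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For fixed positive integers $c$ and $k$, solvability of \eqref{e:good} for all $|\xi|\le k^2$ is a closed condition on $Q$. The set of good forms is therefore Borel, and by Theorem \ref{t:family} and Lemma \ref{l:fubini} almost every form is good.

Let $Q$ be good with constant $c$, and write $N=N(k)$, $\delta=\delta(k)$ and $\rho=\rho(k)$. For large $k$, the hypotheses \eqref{e:hyp} give
$$N\le k^\eta\delta^2\quad\text{and}\quad N^{3/2}\le k^\eta\delta.$$
If $N\le\delta$, then $n=0$ serves for every $|\xi|\le N$. If $N>\delta$, the first inequality gives $1\le k^\eta\delta$ and the second gives $N\le k^{2\eta}\le k^2$. So for every $|\xi|\le N$, \eqref{e:good} provides $n\in\Z^3$ with $0<\|n\|\le ck$ and
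$$|Q(n)-\xi|\le c\big(\rho\sqrt N+\rho^2\big)\le c\big(\rho k^{\eta/2}+\rho^2k^\eta\big)\,\delta.$$
Since $\rho k^{\eta/2}=(\log k)^2k^{(\eta-1)/2}\to0$, the right-hand side is at most $\delta$ for all sufficiently large $k$.
\end{proof}

\end{document}
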